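# Strong backdoors to forests and beyond: a sharper running time, more target classes, and a quasi-polynomial approximation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *formula* is a set of non-tautological clauses. For a partial assignment $\tau$, the reduct $\phi[\tau]$ is obtained by deleting satisfied clauses, removing false literals, and merging identical clauses. Let $\mathcal C$ be a nonempty minor-closed graph class. A set $X$ of variables is a (strong) *backdoor* of $\phi$ to $\mathcal C$ if the incidence graph $\operatorname{inc}(\phi[\tau])$ lies in $\mathcal C$ for every $\tau:X\to\{0,1\}$. *Detection* means finding a backdoor of size at most $k$ or reporting that none exists.

### Previous results

Bilyk, Munduzbaev, Sharma and Siam [1] showed that backdoors to forests can be detected in time $2^{2^{O(k)}}|\phi|$. Their analysis allows a search tree of depth about $k2^k(3^k+k)$, so it gives $2^{6^k k^{O(1)}}|\phi|$. They exclude time $2^{2^{o(k)}}|\phi|^{O(1)}$ unless 3-SAT has a $2^{o(n/\log n)}$-time algorithm. They also prove that detection for treewidth at most $t$ is W[1]-hard for every $t\ge2$.

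For general $t$, Gaspers and Szeider [2] find, in time $f(k,t)|\phi|^3$, a backdoor of size at most $2^k$ whenever one of size at most $k$ exists. The concluding question of [1] is whether size $k^{O(1)}$, or even $k^{O(\log k)}$, is achievable.

A related graph problem is simultaneous vertex deletion. It is fixed-parameter tractable for forests [3] and for some generalizations such as $r$-pseudoforests [4].

### New results

We improve the main theorem of [1] in both running time and scope, and we achieve the size $k^{O(\log k)}$.

**Theorem 1.** Backdoors to forests can be detected in time $2^{O(k2^k)}|\phi|$. If all clauses have at most $d$ literals, time $d^k2^{O(2^k)}|\phi|$ suffices. Unless FPT = W[1], time $2^{o(2^k)}|\phi|^{O(1)}$ is impossible, even for 3-CNF formulas.

The little-$o$ is effective, as in [5]. Thus the dependence on $k$ is $2^{2^{k+O(\log k)}}$, and the leading term $k$ is optimal. The main work is the upper bound for unbounded clause length. The upper bound for 3-CNF can also be extracted by a finer analysis of the appendix of [1], and the lower bound composes two known reductions.

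Let $D_\ell$ be the *chain of $\ell$ four-cycles*: take a path with $\ell$ edges and replace each edge by two parallel paths of length two.

**Theorem 2.** Fix a minor-closed class $\mathcal C$.

- **(a)** If $D_\ell\notin\mathcal C$ for some $\ell$, backdoors to $\mathcal C$ can be detected in time $f(k)|\phi|^3$.
- **(b)** If $\mathcal C$ contains all subdivisions of all $D_\ell$, and $K_{2,3}\notin\mathcal C$, detection is W[1]-hard.

Forests exclude $D_1$. Part (a) also covers pseudoforests and, for each fixed $c$, the graphs whose feedback vertex number, treedepth, or elimination distance to forests is at most $c$. So exact detection is tractable for target classes of arbitrarily large treewidth. Part (b) covers cactus forests and outerplanar graphs.

**Theorem 3.** In time $f(k,t)|\phi|^3$ one can either find a backdoor to treewidth at most $t$ of size at most $k^{\lfloor\log_2k\rfloor+1}$, or correctly report that there is none of size at most $k$.

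All algorithms are deterministic. We assume $k\ge1$. The letter $f$ denotes a computable function that may change between occurrences.

## 2. Preliminaries

A *signed graph* is a bipartite graph on variables and clauses whose edges carry signs. Two clauses are *twins* if they have the same signed neighbourhood. Obtain $\operatorname{red}(G)$ from a signed graph $G$ by keeping one representative of each twin class and deleting isolated variables. Call $G$ *good* if $\operatorname{red}(G)\in\mathcal C$.

Write $G|\tau$ for $G$ minus the variables assigned by $\tau$ and the clauses satisfied by $\tau$. If $G$ is the signed incidence graph of $\phi$, then $\operatorname{inc}(\phi[\tau])=\operatorname{red}(G|\tau)$. So we may speak of backdoors of signed graphs.

*Induced subgraphs of good graphs are good.* Indeed, twin-class representatives of an induced subgraph are pairwise non-twins in the whole graph, so they extend to representatives there. Consequently, supersets of backdoors are backdoors, and a backdoor of a formula is a backdoor of every subformula.

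If $\phi$ has at most $k$ variables, we simply test the set of all variables. Otherwise it suffices to look for a backdoor with exactly $k$ distinct variables.

Since $\mathcal C$ has finitely many forbidden minors, goodness is expressible in monadic second-order logic (MSO). So is the statement "$\{x_1,\dots,x_r\}$ is a backdoor". For treewidth at most $t$, these formulas are computable from $t$; see [2].

## 3. Forests: proof of Theorem 1

We use three results of [1]. A variable *kills* a cycle if it lies on the cycle or occurs with opposite signs in two of its clauses. The *cyclomatic number* of a graph is the dimension of its cycle space over $\mathbb F_2$.

- **(F1)** [1, Lemmas 4.1 and 4.9] If $\phi$ has a backdoor of size at most $k$, then $\operatorname{inc}(\phi)$ is $(3^k+k)$-degenerate. In a $\delta$-degenerate graph of size $n$, a four-cycle can be found, if one exists, in time $O(\delta^4n)$.
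- **(F2)** [1, Lemma 4.4] If $\operatorname{inc}(\psi)$ has no four-cycle, then $Y$ is a backdoor exactly when every cycle is killed by a variable of $Y$.
- **(F3)** [1, Lemma 4.8] Let $r\ge1$. If $\operatorname{inc}(\psi)$ has no four-cycle and has cyclomatic number greater than $9r^3$, one can find in linear time a set of $O(r^2)$ variables that meets every backdoor of size at most $r$.

First reject if the degeneracy bound in (F1) fails. The candidate sets and labelled copies below come from [1]. The new ingredients are the splitting rule, its analysis by disjoint subcubes, and an algebraic final step.

### 3.1 The algorithm

For a clause $E$ and a variable $v$, let $\operatorname{sg}_E(v)\in\{0,1,*\}$ be the value of $v$ that satisfies $E$, or $*$ if $v$ does not occur in $E$.

A *state* consists of variable sets $P_1,\dots,P_k$ and a set $J\subseteq[k]$ of *fixed* positions. For $j\in J$, the set $P_j$ is a singleton $\{x_j\}$ disjoint from all the other sets. The remaining $r=k-|J|$ positions are *free*. Initially $J=\emptyset$ and every $P_j$ contains all variables. States with an empty $P_j$ are discarded.

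To *branch on* a set $S$, create a child for every $v\in S$ and every free $j$ with $v\in P_j$. In that child, set $P_j=\{v\}$, remove $v$ from the other sets, and fix $j$.

For $\sigma\in\{0,1\}^k$, obtain $\psi_\sigma$ from $\phi$ in two steps. First delete each clause $E$ for which there is a position $j$ with $\operatorname{sg}_E\equiv\sigma_j$ on $P_j$. Then take the reduct under $x_j=\sigma_j$ for $j\in J$.

For any tuple $(x_j)\in\prod_jP_j$, put $X=\{x_1,\dots,x_k\}$ and $Y=\{x_j:j\notin J\}$. Then

$$X\text{ is a backdoor of }\phi\iff Y\text{ is a backdoor of every }\psi_\sigma. \tag{1}$$

The forward implication follows by passing to subformulas. For the converse, given an assignment $\tau$ to $X$, take $\sigma_j=\tau(x_j)$. Then $\psi_\sigma[\tau|_Y]=\phi[\tau]$.

If $r=0$, test $X$ directly. Otherwise apply the first applicable rule.

**Rule 1.** If a free position $j$ has $|P_j|\le k+1$, branch on $P_j$.

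**Rule 2.** Suppose some $\operatorname{inc}(\psi_\sigma)$ has a four-cycle $x,C',y,D'$. Let $z$ be the variable of a literal in $C'\triangle D'$. Let $C,D\in\phi$ be undeleted clauses that give rise to $C',D'$. Branch on $\{x,y,z\}$.

In addition, if $\operatorname{sg}_E$ is nonconstant on some $P_j$ for some $E\in\{C,D\}$, choose one such $E$ and *split on $E$*. That is, for every pattern $\pi\in\{0,1,*\}^{[k]\setminus J}$ other than the all-$*$ pattern, create a child in which each free $P_j$ is replaced by
$$\{v\in P_j:\operatorname{sg}_E(v)=\pi_j\}.$$
This split has *cost* $r$.

**Rule 3.** If some $\operatorname{inc}(\psi_\sigma)$ has cyclomatic number greater than $9r^3$, branch on the set given by (F3).

**Rule 4.** In the 2-core of each $\operatorname{inc}(\psi_\sigma)$, mark the vertices of degree at least three and their neighbours. Let $S$ be the set of all marked variables. Branch on $S$. Also use Lemma 5 below to search for a solution with $Y\cap S=\emptyset$.

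A 2-core with cyclomatic number $c$ satisfies $\sum_v(\deg v-2)\le2c$, so it has at most $8c$ marked vertices. Hence every set on which we branch has size $2^{O(k)}$.

Finally, discard a state if the total cost of the splits leading to it exceeds
$$B=k2^k+k^3+k^2.$$

### 3.2 Correctness

By (1), every reported solution is a backdoor. Conversely, fix a backdoor $X=\{x_1,\dots,x_k\}$ with distinct elements. Call a state *consistent* if $x_j\in P_j$ for all $j$.

Ignoring the cost bound, a consistent state either reports a solution or has a consistent child. Only Rule 2 needs an argument, and we may assume that $Y$ avoids $x,y,z$.

Some free $x_j$ has opposite signs in $C'$ and $D'$. Otherwise some assignment to $Y$ leaves both clauses unsatisfied, and the four-cycle survives because $z$ keeps them distinct. If $\operatorname{sg}_C$ and $\operatorname{sg}_D$ were both constant on $P_j$, one of them would equal $\sigma_j$, and that clause would have been deleted. So a split takes place, on a clause containing $x_j$. One of its children is consistent.

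It remains to justify the cost bound.

**Lemma 4.** Along a path of consistent states, the splits have total cost at most $B$.

*Proof.* Call a split *exceptional* if it removes an element of $X$ from some $P_j$, or if it leaves some free $P_j$ with at most $k+1$ elements. The first happens at most $k^2$ times. The second happens at most $k$ times, since the next step fixes a position. Exceptional splits therefore cost at most $k^3+k^2$ in total.

Let the other splits be on $E_1,E_2,\dots$, in order, with costs $r_1,r_2,\dots$. Let $I_a$ be the set of positions $j$ that are free at split $a$ and for which $x_j$ occurs in $E_a$. This set is nonempty. Let $Q_a\subseteq\{0,1\}^X$ be the set of assignments that do not satisfy $E_a$. Since $E_a$ is non-tautological,
$$|Q_a|\ge2^{r_a-|I_a|}.$$

*For $b<a$, the clauses $E_a$ and $E_b$ differ on a variable outside $X$.* Split $a$ removes some $w\notin X$ from some $P_i$, and it retains some $p\notin X$ in that set. Thus $\operatorname{sg}_{E_a}(w)\ne\operatorname{sg}_{E_a}(p)$. Both variables stayed in $P_i$ at split $b$, so $\operatorname{sg}_{E_b}(w)=\operatorname{sg}_{E_b}(p)$. The clauses therefore differ on $w$ or on $p$.

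*If $b<a$ and $j\in I_a\cap I_b$, then $Q_a\cap Q_b=\emptyset$.* Both clauses contain every variable left in $P_j$ after split $a$, and at least two of these lie outside $X$. An assignment in $Q_a\cap Q_b$ would leave two distinct clauses with two common variables. That is a four-cycle, which is impossible because $X$ is a backdoor.

Hence $\sum_{a:j\in I_a}|Q_a|\le2^k$ for each $j$. Sum over $j$ and use $s2^{r-s}\ge r$ for $1\le s\le r$:
$$\sum_a r_a\le\sum_a|I_a|\,2^{r_a-|I_a|}\le k2^k.\qquad\square$$

### 3.3 The final step and the running time

The next lemma uses the exterior-algebra method of Lovász, in the algorithmic form of Marx [6].

**Lemma 5.** Suppose Rule 4 applies and there are $\alpha$ formulas $\psi_\sigma$. A solution with $Y\cap S=\emptyset$ can be found, if one exists, in time $2^{O(\alpha r)}|\phi|$.

*Proof.* A variable that kills a cycle without lying on it belongs to the 2-core and has a neighbour of degree at least three there. So it belongs to $S$. By (F2), we need $Y$ to meet every cycle of every $\operatorname{inc}(\psi_\sigma)$.

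Let $L_\sigma$ be the dual of the cycle space of $\operatorname{inc}(\psi_\sigma)$. A variable $v\notin S$ either lies outside the 2-core or has degree two in it. So "this even edge set uses an edge at $v$" is a linear functional $\lambda_\sigma(v)\in L_\sigma$.

Every nonempty even edge set contains a cycle. Hence $Y$ meets all cycles exactly when the functionals $\lambda_\sigma(v)$, $v\in Y$, have trivial common kernel, that is, when they span $L_\sigma$. In particular, we may assume $\dim L_\sigma\le r$.

For each $\sigma$, guess the set $I_\sigma$ of free positions that supply a basis. There are at most $2^{\alpha r}$ guesses. Work in the exterior algebra of $\bigoplus_\sigma L_\sigma$, which has dimension at most $2^{\alpha r}$, and put
$$\omega_j(v)=\bigwedge_{\sigma:\,j\in I_\sigma}\lambda_\sigma(v).$$
We seek $x_j\in P_j\setminus S$, for the free $j$, such that $\bigwedge_j\omega_j(x_j)\ne0$.

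Process the free positions in order. Keep a subfamily of the partial products that is a basis of their span, together with a witnessing tuple for each member. At position $j$, multiply every member by every $\omega_j(v)$, and select a new basis by Gaussian elimination. By bilinearity, the span is maintained correctly. A nonzero full product exists exactly when the last basis is nonempty. Each step takes time $2^{O(\alpha r)}|\phi|$. $\square$

A node of the search tree is determined by the concatenation of its split patterns, which is a ternary word of length at most $B$, together with at most $k$ fixing steps and their places in that word. So there are at most
$$3^{B+1}\big((B+1)2^{O(k)}\big)^k=2^{O(k2^k)}$$
nodes.

At each node, the formulas $\psi_\sigma$ are built in time $2^{O(k)}|\phi|$, using radix sort to merge clauses. Their incidence graphs are subgraphs of $\operatorname{inc}(\phi)$, so (F1) finds four-cycles within the same time. Lemma 5 is used with $\alpha=2^k$. The total time is $2^{O(k2^k)}|\phi|$.

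**Clauses of length at most $d$.** Use instead the $2^{k-r}$ reducts of $\phi$ under assignments to the fixed variables. Equivalence (1) still holds. Drop Rule 1, and replace Rule 2 by branching on the at most $2d$ variables of $C'$ and $D'$, which every solution must meet. There are now no splits and at most $d^k2^{O(k^2)}$ nodes. In Lemma 5 we have $\alpha r=r2^{k-r}\le2^k$. The total time is $d^k2^{O(2^k)}|\phi|$.

### 3.4 The lower bound

By [1, Lemma 5.1], Set Cover with universe $U$ and budget $K$ reduces in polynomial time to forest-backdoor detection on 3-CNF formulas with $k=K+\lceil\log_2|U|\rceil$. We combine this with the standard binary encoding of Clique; compare [5, 7].

Take a Multicoloured Clique instance with parts $V_1,\dots,V_q$ and $n$ vertices. Give the vertices distinct codes of $L=\lceil\log_2n\rceil$ bits. The universe consists of the indices $i$, the pairs $\{i,j\}$, and the tuples $(i,j,h,b)$ with $i\ne j$, $h\in[L]$ and $b\in\{0,1\}$.

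- A vertex $v\in V_i$ covers $i$ and all $(i,j,h,v_h)$.
- An edge $uv$ with $u\in V_i$ and $v\in V_j$ covers $\{i,j\}$, all $(i,j,h,1-u_h)$, and all $(j,i,h,1-v_h)$.

A cover of size at most $K=q+\binom q2$ picks one vertex per part and one edge per pair of parts. Such a choice covers all tuples exactly when the edges join the chosen vertices.

The resulting parameter satisfies $2^k\le2^{K+1}|U|\le g(q)L$ for a computable $g$. Suppose detection takes time $2^{\varepsilon(k)2^k}|\phi|^{O(1)}$, where $\varepsilon(k)\to0$ at a computable rate. If $\varepsilon(k)\le1/g(q)$, the exponential factor is at most $2^L\le2n$. Otherwise $k$ is bounded by a computable function of $q$. So Multicoloured Clique is fixed-parameter tractable. This completes the proof of Theorem 1. $\square$

## 4. Reduction to graphs of bounded treewidth

A minor-closed class that excludes the planar graph $D_\ell$ has bounded treewidth [8]. The following lemma therefore serves both Theorem 2(a) and Theorem 3.

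**Lemma 6.** Suppose all graphs in $\mathcal C$ have treewidth at most $t$. In time $f(k,t)|\phi|^3$ one can list at most $f(k,t)$ variable sets $X_0$, each of size at most $k$, such that:

1. every backdoor of size at most $k$ contains a listed set;
2. for every listed $X_0$ and every assignment $\rho$ to $X_0$, the graph $\operatorname{inc}(\phi[\rho])$ has treewidth at most $f(k,t)$.

If $D_\ell\notin\mathcal C$ for a fixed $\ell$, one can also ensure that each of these graphs becomes $D_\ell$-minor-free after deleting at most $f(k,t)$ vertices.

*Proof.* It suffices to give a cubic-time subroutine that, for a formula $\psi$ with signed graph $G$, either certifies the required structure or returns a set $S$ of bounded size meeting every backdoor of size at most $k$. Given such a subroutine, start with $X_0=\emptyset$ and run it on every $\phi[\rho]$. If it returns a set $S$, branch on the variable of $S$ to add to $X_0$. Discard sets of size greater than $k$.

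Gaspers and Szeider [2, Lemma 1 and the proof of Theorem 1] compute, in time $f(k,t')|\psi|^3$, one of the following:

- a tree decomposition of $G$ of width $w\le f(k,t')$;
- a set of at most $f(k,t')$ variables meeting every $X$ with $|X|\le k$ for which all graphs $G|\tau$ have treewidth at most $t'$.

Their argument does not merge clauses. However, a clause of $\psi[\tau]$ has at most $2^k$ preimages, since each preimage adds a subset of the literals falsified by $\tau$. Replacing each clause by its preimages in a tree decomposition shows that every backdoor in our sense satisfies their condition with $t'=2^k(t+1)$. This proves the first part.

For the second part we use the standard Erdős–Pósa argument [8]. Make the decomposition rooted and binary, with an empty root bag. Let $\beta(u)$ be the bag at $u$, and let $V_u$ be the union of the bags in the subtree of $u$. Start with $G'=G$ and $S=A_0=\emptyset$. While $G'$ has a $D_\ell$ minor, do the following.

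- Choose a lowest node $u$ for which $R_u=V(G')\cap(V_u\setminus\beta(u))$ induces a graph with a $D_\ell$ minor.
- Add $\beta(u)$ to $S$, and add the bags of $u$ and its children to $A_0$.
- Delete $V_u$ from $G'$.

Each minor test takes linear time by Courcelle's theorem [9]. The chosen regions $R_u$ are disjoint, and all their outside neighbours lie in $S$.

If $k+1$ rounds are completed, stop and return the variables of $S$. A set of at most $k$ variables that avoids $S$ also avoids some region. The clauses of that region are unchanged by every assignment to the set, so a $D_\ell$ minor survives.

Otherwise, each component of $G-A_0$ lies in the final $G'$ or in the region of a child of a chosen node. So $G-A_0$ is $D_\ell$-minor-free, and $|A_0|\le3k(w+1)$. $\square$

Fix a listed set $X_0$. Put $r=k-|X_0|$ and $V=\operatorname{var}(\phi)\setminus X_0$. Let $G_1,\dots,G_\alpha$, with $\alpha\le2^k$, be the signed graphs of the formulas $\phi[\rho]$, with missing variables of $V$ added as isolated vertices.

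Then $X_0\cup Y$ is a backdoor of $\phi$ exactly when $Y$ is a backdoor of every $G_a$. The case $r=0$ is decided by Courcelle's theorem, so from now on $r\ge1$.

## 5. Exact detection: proof of Theorem 2

For variables $u,v$ of a signed graph $G$, write $u\sim v$ if, for every variable set $Z$ with $|Z|<r$,
$$Z\cup\{u\}\text{ is a backdoor of }G\iff Z\cup\{v\}\text{ is a backdoor of }G.$$
This is an equivalence relation. We show that it has boundedly many classes in each $G_a$. Throughout, $\mathcal C$ and $\ell$ are fixed.

### 5.1 A structural lemma

A *row of length $m$* in a graph is a sequence of induced subgraphs $B_0,\dots,B_{m+1}$, called *pieces*, that covers all vertices and edges and is of one of two kinds.

- **Loose.** The pieces are pairwise disjoint.
- **Linked.** There are distinct vertices $c_0,\dots,c_m$ with $V(B_i)\cap V(B_{i+1})=\{c_i\}$, and nonconsecutive pieces are disjoint. For $1\le i\le m$, the piece $B_i$ contains a $c_{i-1}$–$c_i$ path, its *spine*, whose vertices lie on every $c_{i-1}$–$c_i$ path.

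It is a row *for* a vertex set $U$ if each $B_i$ with $1\le i\le m$ contains a vertex $u_i\in U$ that lies in no other piece. Merging consecutive pieces preserves these properties.

**Lemma 7.** There are computable functions $d(a)$ and $N(a,m)$ with the following property. Suppose $G$ becomes $D_\ell$-minor-free after deleting at most $a$ vertices, and $U\subseteq V(G)$ has size at least $N(a,m)$. Then there is a set $A$ with $|A|\le d(a)$ such that $G-A$ has a row of length $m$ for $U$.

*Proof.* Huynh, Joret, Micek, Seweryn and Wollan [10, Theorem 1] proved that graphs excluding a fixed $2\times n$ grid as a minor can be coloured with boundedly many colours so that every 2-connected subgraph has a uniquely coloured vertex. The chain $D_\ell$ is a minor of the $2\times(2\ell+1)$ grid. Giving each deleted vertex a private colour, we obtain such a colouring of $G$ with $d=d(a)$ colours.

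Also, $G$ has no $D_L$ minor for $L=(a+1)(\ell+1)$, since $D_L$ contains $a+1$ disjoint copies of $D_\ell$.

Keeping $L$ fixed, we prove the conclusion for all $D_L$-minor-free graphs with such a $d$-colouring, by induction on $d$. The case $d=0$ is vacuous.

If $m$ components meet $U$, there is a loose row with $A=\emptyset$. Otherwise consider a component that contains at least $|U|/m$ vertices of $U$. Let $T$ be the incidence tree between its vertices and its blocks. Let $T_U$ be the minimal subtree containing its vertices from $U$.

Call a node of $T_U$ *important* if it lies in $U$ or has degree at least three in $T_U$. If $T_U$ has maximum degree at most $\Delta\ge2$ and at most $M$ important nodes on each path, it has at most $\Delta^M$ important nodes. So when $U$ is large enough, one of three cases occurs.

*Case 1: a vertex node has degree at least $m$ in $T_U$.* Deleting this vertex gives a loose row.

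*Case 2: a block $B$ has large degree in $T_U$.* Then $B$ is 2-connected. Let $z$ be a uniquely coloured vertex of $B$. Apply induction to $B-z$ and the set of neighbours of $B$ in $T_U$ other than $z$. This gives a set $A'$ and a row in $B-A$, where $A=A'\cup\{z\}$.

For each $y\in V(B)\setminus A$, add the component of $G-E(B)$ that contains $y$ to one piece containing $y$. These components are disjoint, and the component of $y$ meets $U$ whenever $y$ is a neighbour of $B$ in $T_U$. Add the rest of $G-A$ to $B_0$. The result is a row for $U$.

*Case 3: a path of $T_U$ has many important nodes.* Call an inner block node of this path *wide* if its two neighbours on the path are nonadjacent in $G$. A wide block joins those two vertices by two internally disjoint paths, each of length at least two. Hence $L$ wide blocks would give a $D_L$ minor. So some subpath has many important nodes and no wide block. Its vertex nodes form a path in $G$, and each inner vertex of that path separates the earlier vertices from the later ones.

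Choose inner vertex nodes $c_0,\dots,c_m$ of the subpath, in order, with an important node strictly between each consecutive pair. In $T$, cut the path edge that follows each $c_i$. Each of the $m+2$ resulting subtrees defines a piece, namely the union of its vertices and blocks. Add the other components of $G$ to $B_0$. This is a linked row for $U$. $\square$

### 5.2 Boundedly many classes

We use the standard composition property of MSO [11]. Over a fixed finite signature with constants, there are finitely many *types* of quantifier rank $q$, and their number is computably bounded. Suppose a structure is glued to the rest of a larger structure along its constants. Replacing it by a structure of the same type preserves the type of the whole.

**Lemma 8.** If the signed graph $G$ becomes $D_\ell$-minor-free after deleting at most $a$ vertices, then $\sim$ has at most $f(a,r)$ classes.

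*Proof.* We show that every sufficiently large variable set $U$ contains two equivalent variables.

We equip signed graphs with a predicate marking some vertices as *dead*. The other vertices are *live*. Such a structure is called good if its live part is good.

**Step 1: choosing two variables.** Apply Lemma 7 to obtain $A$ and a long row for $U$ in $G-A$. For $0\le i<j\le m$, let the *segment* $W_{ij}$ be the signed graph induced by $A$ and the pieces $B_{i+1},\dots,B_j$. Its constants are the vertices of $A$ and, in a linked row, its *terminals* $c_i,c_j$. Its other vertices form its *interior*. In a linked row, its spine is the concatenation of the spines of its pieces.

Choose $q$ large enough to express both goodness and the existence of a live path between the terminals that avoids $A$. The latter says that the spine is entirely live.

The bound on $|A|$ does not depend on the length of the row. So by Ramsey's theorem, after merging pieces, we may assume that all segments $W_{ij}$ have the same rank-$q$ type and that $m>12r+4\cdot3^{|A|}$.

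Among the $u_i$ with $6r<i\le m-6r$, choose two, $u$ and $v$, that agree on:

- their signed adjacency to $A$;
- in a linked row, for each $b\in\{0,1\}$, whether assigning them the value $b$ removes a vertex from the spine of their own piece.

Let $Z$ avoid $u,v$, with $|Z|<r$. Let $\tau$ be an assignment to $Z\cup\{u\}$, and extend it to $\tau'$ by $\tau'(v)=\tau(u)$. We will prove

$$G|\tau\text{ is good}\iff G|\tau'\text{ is good}. \tag{2}$$

This suffices. By (2), its counterpart with $u,v$ exchanged, and monotonicity, either all or none of $Z\cup\{u\}$, $Z\cup\{v\}$ and $Z\cup\{u,v\}$ are backdoors. Hence $u\sim v$.

**Step 2: isolating the difference.** A variable lies in at most two pieces. So there are three consecutive pieces $B_{p-1},B_p,B_{p+1}$ among $B_1,\dots,B_{6r}$ that avoid $Z$. Likewise there are $B_{s-1},B_s,B_{s+1}$ among $B_{m-6r+1},\dots,B_m$ that avoid $Z$. Put
$$E=W_{p-1,p},\qquad W=W_{p,s-1},\qquad F=W_{s-1,s}.$$

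Define $H$ by marking vertices of $G$ as dead. Outside the interior of $W$, mark exactly the vertices removed by $\tau$. In the interior of $W$, mark only the clauses satisfied by the restriction of $\tau$ to $A$.

From now on, segments carry the marks of $H$. On $B_p,\dots,B_s$, the dead vertices are exactly the clauses satisfied by that restriction. The marks on all segments within this range are therefore defined by a single quantifier-free formula with constants from $A$. In particular, $E$, $W$, $F$, $EW$ and $WF$ still have the same type. Here juxtaposition means gluing along $A$ and, in a linked row, along the facing terminals.

The graph $G|\tau$ is the live part of $H-Q$ for some subset $Q$ of the interior of $W$. The same holds for $G|\tau'$, because $u$ and $v$ satisfy the same clauses of $A$, and the piece of $v$ lies in the interior of $W$. In a linked row, our choice of $u,v$ ensures that the spine of $W$ survives under $\tau$ exactly when it survives under $\tau'$.

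To prove (2), it is thus enough to show that the goodness of $H-Q$ depends only on whether the spine survives.

Write $K[M]$ for the result of replacing $EWF$ by $M$ in $H$. Write $M\parallel M'$ for gluing along $A$ only, keeping the left terminal of $M$ and the right terminal of $M'$.

**Step 3: the row is loose, or the spine does not survive.** We claim that $H-Q$ is good exactly when $K[E\parallel F]$ is good. The latter is an induced subgraph of the former, which gives one direction.

Conversely, if $K[E\parallel F]$ is good, then so is $K[EW\parallel WF]$, by composition. The live part of $W-Q-A$ has no path between terminals. Map its component containing the left terminal, if there is one, into the first copy of $W$. Map all its other components into the second copy. This embeds the live part of $H-Q$ as an induced subgraph of the live part of $K[EW\parallel WF]$. So $H-Q$ is good.

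**Step 4: the spine $P$ of $W$ survives.** We claim that $H-Q$ is good exactly when $H$ is good. One direction again follows by taking an induced subgraph.

Suppose $H-Q$ is good. Since $K[EF]$ and $H$ have the same type, it suffices to show that $K[EF]$ is good. Let $H_1$ be the live part of $H-Q$, and let $H_2$ be the live part of $K[EF]$. We show that $\operatorname{red}(H_2)$ is a minor of $\operatorname{red}(H_1)$.

First, no clause $C$ on $P$ has a twin in $H_1$. By equality of types, the spines of $E$ and $F$ are live. So $C$ has two live neighbours on the spine of $EWF$, and it separates them in $G-A$. A twin of $C$ must therefore lie in $A$. That twin has a live neighbour in $W-A$, so by equality of types it has live neighbours in both $E-A$ and $F-A$. But $W$ consists of at least four pieces, so $C$ cannot have neighbours in both.

Next, let $c$ be the vertex of $H_2$ obtained by identifying the ends of $P$. If two clauses of $H_2$ other than $c$ are twins in $H_1$, they are also twins in $H_2$. Hence twin-class representatives of $H_2$ other than $c$, together with the clauses on $P$, extend to representatives of $H_1$.

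With this choice of representatives, contracting $P$ in $\operatorname{red}(H_1)$ gives a supergraph of $\operatorname{red}(H_2)$. Since $\mathcal C$ is minor-closed, $H_2$ is good. $\square$

**Proof of Theorem 2(a).** Apply Lemma 6 and consider each listed $X_0$. The relation $\sim$ is MSO-definable, so each test $u\sim v$ in $G_a$ takes linear time [9]. By Lemma 8, we can compute its classes by comparing each variable with boundedly many representatives.

The common refinement of these partitions over $G_1,\dots,G_\alpha$ has at most $f(k)$ classes. Choose one representative per class. In an $r$-tuple that forms a common backdoor, we may replace the entries by their representatives one at a time. It therefore suffices to test the $f(k)^r$ tuples of representatives, each by Courcelle's theorem. $\square$

### 5.3 Proof of Theorem 2(b)

We adapt the selector and paired-cut ideas of [1]. Take a Multicoloured Clique instance with parts $V_1,\dots,V_q$, where $q\ge2$, and put $K=q+\binom q2$. By deleting useless vertices and taking disjoint copies, assume that every vertex has a neighbour in every other part and that $|V_i|>K$ for all $i$.

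Create a variable $x_v$ for each vertex, a variable $x_e$ for each edge, and $h=\lceil\log_2(q(q-1))\rceil$ selector variables. Set $k=K+h$.

For each ordered pair $i\ne j$, build a *ring* as follows. Order $V_i$ cyclically and create a junction clause $C_v$ for each $v\in V_i$. Join $C_v$ to the next junction by two paths, which together form a *bead*.

- One path has $x_v$ as its only inner vertex.
- The other passes through all $x_e$ for which $e$ joins $v$ to $V_j$, with a new clause between consecutive variables.

All these occurrences are positive. Give each ring its own selector assignment, and add to each of its clauses the $h$ selector literals that this assignment falsifies.

Finally, for each selector $s$, add $k+1$ pairs of clauses $\{s,p_1,p_2,p_3\}$ and $\{\neg s,p_1,p_2,p_3\}$, with fresh variables $p_1,p_2,p_3$ for each pair.

Given a clique, choose the selectors and the variables of its vertices and edges. Any assignment to them leaves at most one ring, cut on both sides of one bead, together with disjoint copies of $K_{1,3}$. This is a minor of a subdivided chain, so it lies in $\mathcal C$.

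Conversely, let $X$ be a backdoor with $|X|\le k$. It contains every selector, since otherwise one of the added copies of $K_{2,3}$ survives. So it has at most $K$ other variables. Select the ring $(i,j)$ and set all other variables of $X$ to false. No clause of the ring is satisfied, and some bead avoids $X$ entirely.

Suppose every bead had a side avoiding $X$. The untouched bead and one such side from each other bead would form a subdivision of $K_{2,3}$. Since the ring has at least three beads, the clauses of this subdivision have pairwise different sets of remaining variables, so they are not merged. This contradicts $K_{2,3}\notin\mathcal C$.

Thus, for every $(i,j)$, the set $X$ contains some $x_v$ with $v\in V_i$ and some $x_e$ with $e$ joining $v$ to $V_j$. The budget permits only one vertex per part and one edge per pair of parts. These form a clique. $\square$

## 6. Approximation: proof of Theorem 3

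We prove a statement about arbitrary MSO properties. Its size bound does not depend on the number of graphs.

**Lemma 9.** Let $G_1,\dots,G_\alpha$ be labelled graphs of treewidth at most $w$ and total size $n$, all containing a vertex set $V$. Let $\theta(x_1,\dots,x_r)$ be an MSO formula. In time $f(\alpha,w,\theta)\,n^3$ one can do one of the following:

- report correctly that no tuple of distinct elements of $V$ satisfies $\theta$ in all the $G_a$;
- find $Y\subseteq V$ with $|Y|\le r^{\lfloor\log_2r\rfloor+1}$ such that, for each $a$, some tuple in $Y^r$ satisfies $\theta$ in $G_a$.

*Proof.* Tree decompositions can be balanced to logarithmic depth at a constant-factor loss in width [12]. Combine this with the translation of MSO into tree automata [9]. For each $a$ we obtain a labelled, ordered binary tree $T_a$ of size at most $fn$ and depth at most $f\log n$, in which the elements of $V$ are distinct leaves. We also obtain a deterministic bottom-up automaton with at most $f$ states. It accepts $T_a$, with leaf $x_i$ marked by $i$ for each $i$, exactly when $G_a\models\theta(x_1,\dots,x_r)$. Here $f$ depends only on $w$ and $\theta$.

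**Profiles.** Consider a tuple of distinct leaves in one tree. For a node $u$, let $I(u)$ be the set of indices marked in its subtree. The nonempty sets $I(u)$ form a laminar family $\mathcal L$ containing $[r]$ and all singletons. Each nonsingleton member is the disjoint union of a left child and a right child in $\mathcal L$.

For $S\in\mathcal L$, the nodes with $I(u)=S$ form a vertical path. Let $d_S$ be the depth of its bottom node, and let $q_S$ be the automaton's state at its top node. The *profile* of the tuple consists of $\mathcal L$, its left–right order, and all $d_S$ and $q_S$.

There are $(rf\log n)^{O(r)}$ candidate profiles. We consider only those in which $q_{[r]}$ is accepting and depths strictly increase from each set to its children.

Fix a profile. Let $\{i\}=S_0\subset\dots\subset S_m=[r]$ be the members of $\mathcal L$ containing $i$. Call a leaf $v\in V$ *admissible for $i$* if it has depth $d_{S_0}$ and passes the following test. Mark $v$ by $i$ and run the automaton along the path from $v$ to the root.

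- On entering the ancestor at depth $d_{S_h}$, for $h\ge1$, check that we arrive from the side prescribed for $S_{h-1}$, in state $q_{S_{h-1}}$. Use $q_{S_h\setminus S_{h-1}}$ as the state of the other child.
- At every other ancestor, use the state that the other child has when its subtree is unmarked.
- At the root, check that the state is $q_{[r]}$.

A tuple $(y_1,\dots,y_r)$ has the given profile if and only if:

**(i)** each $y_i$ is admissible for $i$; and

**(ii)** for each $S\in\mathcal L$, the leaves $y_i$ with $i\in S$ have the same ancestor at depth $d_S$.

Necessity is immediate. For sufficiency, (ii) and the side checks show that the root paths of the leaves branch exactly as $\mathcal L$ prescribes. All other subtrees hanging from these paths are unmarked. The state checks then give the states $q_S$, by induction from the leaves.

**The algorithm.** Enumerate one profile for each $a$. There are $(rf\log n)^{O(\alpha r)}\le f(\alpha,w,\theta)\,n$ combinations. For each combination, form a binary constraint system on the index set $[r]$.

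- The domain of $i$ is the set of $v\in V$ that are admissible for $i$ in every tree.
- For $i\ne j$, the pairs $(i,v)$ and $(j,v')$ are *compatible* if, in every tree and for every $S\supseteq\{i,j\}$ in that tree's profile, $v$ and $v'$ have the same ancestor at depth $d_S$.

Enforce arc consistency: repeatedly delete a value that has no compatible value in some other domain. With counters, this needs $O(r^2n^2)$ compatibility tests [13]. Each test takes parameter-bounded time once the ancestors are tabulated.

A common satisfying tuple is never deleted when its own profiles are used. So if every combination produces an empty domain, we correctly report that no such tuple exists.

Otherwise fix a combination whose final domains are nonempty. For every surviving pair $(i,v)$ and every $j\ne i$, choose one compatible surviving pair with index $j$, and call it the *$j$-support* of $(i,v)$.

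Start with one surviving pair for each index. For $\lfloor\log_2r\rfloor$ rounds, add all supports of all current pairs. Each round multiplies the number of pairs by at most $r$. Let $Y$ be the set of values in the final collection. Then $|Y|\le r^{\lfloor\log_2r\rfloor+1}$.

**Why $Y$ works.** Fix $a$, and let $\mathcal L$ be the laminar family of its profile. We build a rooted tree on $[r]$ by union by size. Start with singleton trees and process $\mathcal L$ bottom-up. For each nonsingleton $S$, join the trees of its two children by making the root of the smaller tree a child of the root of the larger, breaking ties arbitrarily.

Every $S\in\mathcal L$ is connected in the final tree. The depth of an index increases only when the size of its tree at least doubles. So the final height is at most $\lfloor\log_2r\rfloor$.

Give the root its initially chosen value. Going downwards, give each index $j$ the value of the $j$-support of its parent's pair. By the height bound, all the resulting values $y_j$ lie in $Y$.

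They satisfy (i) by the definition of the domains. For $S\in\mathcal L$, compatibility makes the ancestors at depth $d_S$ agree along every tree edge inside $S$. Since $S$ is connected, (ii) holds. Thus the tuple has an accepting profile in $T_a$, and it satisfies $\theta$ in $G_a$. $\square$

**Proof of Theorem 3.** For each set $X_0$ from Lemma 6, apply Lemma 9 with $\theta$ expressing that $\{x_1,\dots,x_r\}$ is a backdoor. If $r=0$, test $X_0$ directly. If $\phi$ has a backdoor of size $k$, some call succeeds.

A returned set $Y$ contains a backdoor of each $G_a$. Supersets of backdoors are backdoors, so $X_0\cup Y$ is a backdoor of $\phi$. Its size is at most
$$(k-r)+r\cdot k^{\lfloor\log_2k\rfloor}\le k^{\lfloor\log_2k\rfloor+1}.\qquad\square$$

## 7. What remains open

For unbounded clause length, the exponents in the upper and lower bounds of Theorem 1 differ by a factor of $k$. Theorem 2 does not classify every minor-closed class. Theorem 3 leaves open whether a backdoor of size polynomial in $k$ can be found in fixed-parameter time.
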